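\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\wtil}[1]{\widetilde{#1}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Sen}{\mathrm{Sen}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A short proof of the theorem of Sen and Ohkubo\\ on Lie algebras of $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $p$-adic Galois representation of a complete discrete valuation field of mixed characteristic whose residue field has a $p$-basis with $d$ elements. By a theorem of Sen ($d=0$) and Ohkubo (any $d$), the Lie algebra of the image of inertia is the smallest rational subspace whose scalar extension contains the operators $\Theta_0,\dots,\Theta_d$ of Sen and Brinon. We give a short proof which treats all $d\ge 0$ at once. An elementary inequality for traces in cyclic extensions replaces the ramification theory of $p$-adic Lie extensions, and no reduction to perfect residue fields is needed.
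\end{abstract}

\section*{Introduction}
For a local field with perfect residue field, Sen determined the Lie algebra of the image of inertia in a $p$-adic representation from a single operator (\cite[Theorem~1']{Sen2}, \cite[Theorem~11]{Sen3}). His proof rests on his comparison of the ramification filtration and the Lie filtration of a $p$-adic Lie extension (\cite{Sen1}). For imperfect residue fields, Brinon constructed $d+1$ operators (\cite{Bri}), and Ohkubo extended Sen's theorem to them (\cite[Theorem~3.1]{Ohk1}). Ohkubo's proof uses Sen's theorem itself, and also Sen's ramification lemma, which it transfers by means of Borger's generic residual perfection (\cite{Bor}). The relative version of He (\cite{He}) is obtained by reduction to valuation fields. For finite extensions of $\Q_p$, Berger and Colmez obtain the case of a vanishing operator from locally analytic vectors, without \cite{Sen1}. They remark that their method does not seem to give the description of the Lie algebra (\cite[Remarque~1.10(i)]{BC}).

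In this paper, we prove the full theorem (Theorem~\ref{thm:main}) without higher ramification groups, class field theory or residual perfection, and without assuming the case $d=0$. In \S~\ref{sec:ram}, we measure ramification by the norm of the trace map, which behaves in the same way for every residue field. An identity in $\Z[T]$ shows that this measure grows geometrically in a cyclic tower as long as it stays bounded. It follows that a $\C_p$-admissible representation has finite image of inertia. After recalling Brinon's operators in \S~\ref{sec:bri}, we show in \S~\ref{sec:main} that they lie in the scalar extension of the Lie algebra, by differentiating one invariant function. The smallest rational subspace containing them is then an ideal, and \S~\ref{sec:ram} shows that the quotient by this ideal is zero. Besides Brinon's construction, which is needed to state the theorem, we use only Ax's approximation theorem and basic facts on $p$-adic Lie groups (\cite[Part~II, Chapters~IV, V]{Ser}).

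Several ideas come from earlier work. The approximation of a period matrix by Ax's theorem is due to Sen (\cite{Sen2}) and is also used in \cite{Ohk1}. Lemma~\ref{lem:cyclic} plays the role of the growth of ramification breaks in cyclic extensions in \cite{Tat} and \cite{Sen1}. Its proof is close in spirit to the formulas of Aljadeff and Kassel for elements of trace one (\cite{AK}). Lemma~\ref{lem:Tate} is a standard use of Tate's normalized traces. Proposition~\ref{prop:upper} is a finite dimensional form of the principle that Sen's operator kills locally analytic vectors (\cite[\S~6]{BC}).

\subsection*{Notation}
Throughout, $K$ is a field of characteristic $0$, complete for a discrete valuation $v_p$ with $v_p(p)=1$, and $k_K$ is its residue field. We write $\C_p$ for the completion of an algebraic closure $\overline{K}$, and $G_F$ for the Galois group of $\overline{K}/F$. The inertia group $I_K$ is identified with the absolute Galois group of $K^{\ur}$, the completed maximal unramified extension. A congruence modulo $p^n$ between elements or matrices over $\C_p$ means that all entries of their difference lie in $p^n\oo_{\C_p}$. A $p$-adic representation is a continuous representation on a finite dimensional $\Q_p$-vector space.

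We use Ax's theorem (\cite[Proposition~1]{Ax}): if $F/K$ is algebraic and $x\in\overline{K}$, then some $y\in F$ satisfies $v_p(x-y)\ge\min_{g\in G_F}v_p(gx-x)-p/(p-1)^2$. As $\overline{K}$ is dense in $\C_p$ and $p/(p-1)^2\le 2$, we get the following.
\begin{quote}
(Ax)\quad If $x\in\C_p$ and $gx\equiv x\bmod p^m$ for all $g\in G_F$, then $x\equiv y\bmod p^{m-2}$ for some $y\in F$. In particular, $\C_p^{G_F}$ is the completion of $F$.
\end{quote}

\section{Some estimates for traces}\label{sec:ram}
In this section, $k_K$ is separably closed, and the letters $E,E',F$ denote finite extensions of $K$.

\begin{dfn}
For an extension $E/F$, we put
\[
\delta(E/F):=\min_{y\in E^{\times}}\bigl(v_p(\Tr_{E/F}y)-v_p(y)\bigr)\ge 0.
\]
The minimum exists because $v_p$ is discrete on $E$. After scaling by $F^{\times}$, it is attained by an element $y$ with $\Tr_{E/F}y=1$ and $v_p(y)=-\delta(E/F)$. We call such an element \emph{optimal}.
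\end{dfn}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $F\subset E'\subset E$, then $\delta(E/F)=\delta(E/E')+\delta(E'/F)$.
\item[(ii)] If $E_1,\dots,E_r$ are Galois over $F$ of degree $1$ or $p$, then $\delta(E_1\cdots E_r/F)\le\sum_i\delta(E_i/F)$.
\item[(iii)] If $E/F$ is a nontrivial Galois $p$-extension, then $\delta(E/F)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Transitivity of the trace gives $\ge$. The product of optimal elements for $E/E'$ and $E'/F$ has trace $1$ over $F$, which gives $\le$.

(ii) Put $E'=E_1\cdots E_{r-1}$. Either $E_r\subset E'$, or $\Tr_{E'E_r/E'}$ restricts to $\Tr_{E_r/F}$ on $E_r$. In both cases $\delta(E'E_r/E')\le\delta(E_r/F)$. We conclude by (i) and induction.

(iii) Let $y\in E^{\times}$. The Galois group acts trivially on the residue field $k_E$, so reducing $\sigma(y)/y$ defines a homomorphism from this group to $k_E^{\times}$. It is trivial, since $k_E^{\times}$ has no $p$-torsion. Hence $\Tr_{E/F}(y)/y$ reduces to $[E:F]=0$ in $k_E$.
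\end{proof}

The next lemma says that the top layer of a cyclic tower contributes at least as much as all the lower layers together, up to a threshold.

\begin{lem}\label{lem:cyclic}
Let $E/F$ be cyclic, and let $E'$ be an intermediate field with $[E:E']=p$. Then
\[
\delta(E/E')\ge\min\{\delta(E'/F),1/2\}.
\]
\end{lem}
\begin{proof}
We may assume $\delta:=\delta(E/E')<1/2$. Let $\sigma$ generate the Galois group of $E/F$, and put
\[
q=[E':F],\qquad P=\sum_{0\le i<q}T^i,\qquad Q=\sum_{0\le i<p}T^{qi}.
\]
Then $\Tr_{E/E'}=Q(\sigma)$, and $P(\sigma)$ restricts to $\Tr_{E'/F}$ on $E'$. Since $T^q-1=(T-1)P$, we can write $Q=p+PR$ with $R\in\Z[T]$. Let $y$ be optimal for $E/E'$ and put $z=R(\sigma)y$. Then $v_p(z)\ge-\delta$ and
\[
P(\sigma)z=1-py,\qquad (\sigma^q-1)z=-p(\sigma-1)y.
\]
In particular, $v_p(\sigma^{qi}z-z)\ge 1-\delta$ for all $i$. The element $w=\Tr_{E/E'}(yz)\in E'$ satisfies
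\[
w-z=\sum_{0\le i<p}\sigma^{qi}(y)\,(\sigma^{qi}z-z),
\]
so $v_p(w-z)\ge 1-2\delta>0$. Hence $v_p(w)\ge-\delta$, and $\Tr_{E'/F}w=1-py+P(\sigma)(w-z)$ is a unit. This gives $\delta(E'/F)\le\delta$.
\end{proof}

\begin{prop}[{cf. \cite[Corollary in (3.2)]{Sen3}, \cite[Theorem~2.1]{Ohk2}}]\label{prop:finite}
Let $\rho:G_K\to GL_h(\Q_p)$ be a $p$-adic representation. Suppose that some $M\in GL_h(\C_p)$ satisfies $g(M)=M\rho(g)$ for all $g$ in an open subgroup of $G_K$. Then $\rho$ has finite image.
\end{prop}
\begin{proof}
Multiply $M$ on the left by a matrix over $\overline{K}$ close to $M^{-1}$, and replace $K$ by a finite extension. We may then assume that $M\in GL_h(\oo_{\C_p})$, that $\rho(G_K)\subset GL_h(\Z_p)$, and that $g(M)=M\rho(g)$ for all $g\in G_K$. Let $L_n$ be the field cut out by $\rho\bmod p^n$, and put $\delta_n=\delta(L_{n+1}/L_n)$. We claim that
\begin{equation}\label{eq:key}
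(9/8)^{i-1}\delta_n\le h^2\min\{4,\ \delta_n+\dots+\delta_{n+i-1}\}\qquad(n\ge 4,\ 1\le i\le n).
\end{equation}

Fix $n\ge 4$. We may assume $\delta_n>0$. For $g\in G_{L_n}$, write $\rho(g)=1+p^nA(g)$. Each of the $h^2$ entries of $A\bmod p^n$ is a homomorphism $G_{L_n}\to\Z/p^n\Z$, and $L_{n+1}$ is the compositum of the fields cut out by their reductions modulo $p$. By Lemma~\ref{lem:basic}(ii), one of these fields has $\delta\ge\delta_n/h^2$ over $L_n$. Let $\psi=A_{kl}\bmod p^n$ be the corresponding entry. It is nonzero modulo $p$, hence surjective. So for $1\le i\le n$, the field $F_i$ cut out by $\psi\bmod p^i$ is cyclic of degree $p^i$ over $L_n$, and it is contained in $L_{n+i}$. Put $a_i=\delta(F_i/L_n)$. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:a}
\delta_n/h^2\le a_1\le\dots\le a_n,\qquad a_i\le\delta_n+\dots+\delta_{n+i-1}.
\end{equation}

We show that $a_n\le 4$. By (Ax), there is a matrix $N$ over $L_n$ with $N\equiv M\bmod p^{n-2}$. Then $X=N^{-1}M$ is congruent to $1$ modulo $p^{n-2}$, and $g(X)-X=p^nXA(g)$ for $g\in G_{L_n}$. Thus $x=p^{-n}X_{kl}$ satisfies
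\[
gx-x\equiv\psi(g)\mod p^{n-2}\qquad(g\in G_{L_n}).
\]
As $\psi$ vanishes on $G_{F_n}$, (Ax) gives $x'\in F_n$ with $x'\equiv x\bmod p^{n-4}$. Choose $\sigma$ with $\psi(\sigma)=1$. The element $1-(\sigma x'-x')$ of $F_n$ has valuation at least $n-4$, and its trace to $L_n$ is $p^n$. Hence $a_n\le 4$.

Now Lemmas~\ref{lem:basic}(i) and~\ref{lem:cyclic} give $a_{i+1}\ge a_i+\min\{a_i,1/2\}\ge(9/8)a_i$ for $1\le i<n$. Together with (\ref{eq:a}) and $a_n\le 4$, this proves (\ref{eq:key}).

Taking $i=n$ in (\ref{eq:key}), we see that $\delta_n\to 0$. If $\rho$ has infinite image, then $\delta_n>0$ for infinitely many $n$ by Lemma~\ref{lem:basic}(iii). Fix $i\ge 4$ with $(9/8)^{i-1}>h^2i$, and choose $n\ge i$ for which $\delta_n$ is largest. Then $\delta_n>0$, and (\ref{eq:key}) gives $(9/8)^{i-1}\delta_n\le h^2i\,\delta_n$. This is a contradiction.
\end{proof}

\section{Review of Brinon's operators}\label{sec:bri}
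From now on, $k_K$ is any field with $[k_K:k_K^p]=p^d<\infty$. Choose $t_1,\dots,t_d\in\oo_K$ lifting a $p$-basis, compatible roots $t_j^{p^{-n}}$, and compatible primitive roots of unity $\zeta_{p^n}$. Put
\[
K_n=K(\zeta_{p^n},t_1^{p^{-n}},\dots,t_d^{p^{-n}}),\qquad K_{\infty}=\bigcup_nK_n,\qquad\Gamma_K=G_K/G_{K_{\infty}}.
\]
There is a Cohen ring of $k_K$ in $\oo_K$ containing the $t_j$. Its fraction field $\wtil{K}$ has finite index in $K$, and we define $\wtil{K}_n$ and $\wtil{K}_{\infty}$ in the same way.

Let $\chi$ be the cyclotomic character, and define $\eta_j(g)\in\Z_p$ by $g(t_j^{p^{-n}})=\zeta_{p^n}^{\eta_j(g)}t_j^{p^{-n}}$. The map $(\chi,\eta_1,\dots,\eta_d)$ identifies $\Gamma_K$ with an open subgroup of $\Z_p^{\times}\ltimes\Z_p^d$. For small $s\in\Z_p$, define elements of $\Gamma_K$ by
\[
\gamma_0(s)=(\exp(s),0),\qquad\gamma_j(s)=(1,s\mathbf{e}_j)\quad(1\le j\le d),
\]
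where $\mathbf{e}_1,\dots,\mathbf{e}_d$ is the standard basis of $\Z_p^d$. The tangent vectors $\partial_j=\gamma_j'(0)$ form a basis of $\Lie\Gamma_K$. For every large $m$, the elements $\gamma_j(s)$ with $0\le j\le d$ and $s\in p^m\Z_p$ generate an open subgroup.

Let $(V,\rho)$ be a $p$-adic representation of $G_K$. Brinon (\cite{Bri}; see also \cite[\S~2]{Ohk1}) shows that scalar extension is an equivalence from finite dimensional continuous semi-linear $K_{\infty}$-representations of $\Gamma_K$ to the same kind of $\C_p$-representations of $G_K$. Let $\D_{\Sen}(V)\subset V\otimes_{\Q_p}\C_p$ be the object corresponding to $V\otimes_{\Q_p}\C_p$. Differentiating the action of $\Gamma_K$ gives a $K_{\infty}$-linear action of $\Lie\Gamma_K$ on $\D_{\Sen}(V)$. By definition, $\Theta_j$ is the action of $\partial_j$. For each $x\in\D_{\Sen}(V)$, one has $\gamma_j(s)x=\exp(s\Theta_j)x$ for all small $s$. We extend $\Theta_j$ linearly to an element of $\End_{\Q_p}(V)\otimes_{\Q_p}\C_p$. The construction has the following immediate consequences.
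\begin{enumerate}
\item[(B1)] Fix a basis $e$ of $V$, and regard $\rho(g)$ and $\Theta_j$ as matrices in this basis. Let $e'$ be a basis of $\D_{\Sen}(V)$, and write $e=e'M$ with $M\in GL_h(\C_p)$. For all small $s$, including $s=0$, and all $g\in G_K$ lifting $\gamma_j(s)$, we have
\[
g(M)=M\exp(-s\Theta_j)\rho(g).
\]
Indeed, apply $g$ to $e'=eM^{-1}$ to get $e\exp(s\Theta_j)M^{-1}=e\rho(g)g(M)^{-1}$.
\item[(B2)] The $\Q_p$-span of $\Theta_0,\dots,\Theta_d$ is stable under conjugation by $G_K$, acting semi-linearly on $V\otimes_{\Q_p}\C_p$. Indeed, this span is the image of $\Lie\Gamma_K$, on which conjugation is the adjoint action.
\item[(B3)] The $\Theta_j$ are compatible with direct sums and do not change when $K$ is replaced by $K^{\ur}$. Indeed, $\Gamma_{K^{\ur}}$ is open in $\Gamma_K$, and the equivalence identifies $\D_{\Sen}(V|_{I_K})$ with a scalar extension of $\D_{\Sen}(V)$.
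\end{enumerate}

We also need the fact that derivatives vanish on the completion of the tower.

\begin{lem}[{cf. \cite[\S~3.1]{Tat}, \cite[Th\'eor\`eme~3.2]{BC}}]\label{lem:Tate}
Let $K'/K$ be finite, and let $x$ lie in the completion of $K'K_{\infty}$. Let $g_m\in G_{K'}$ be a sequence whose image in $\Gamma_K$ tends to $1$. If $p^{-m}(g_mx-x)$ converges, then its limit $b$ is $0$.
\end{lem}
\begin{proof}
Choose a basis of $K'K_{\infty}$ over $\wtil{K}_{\infty}$ consisting of elements of $K'$. It is fixed by the $g_m$. The coordinate maps are given by traces, so they extend continuously to the completions. Taking coordinates, we may assume that $x$ lies in the completion of $\wtil{K}_{\infty}$.

For $n\ge 1$, let $R_n:\wtil{K}_{\infty}\to\wtil{K}_n$ be the normalized trace, that is, the trace from any finite level divided by the degree. The ring $\oo_{\wtil{K}_{n+1}}$ is spanned over $\oo_{\wtil{K}}$ by the monomials $\mu$ in $\zeta_{p^{n+1}}$ and the $t_j^{p^{-n-1}}$. This is because the roots of the $t_j$ extend the residue field by their full degree, after which $\zeta_{p^{n+1}}-1$ satisfies an Eisenstein equation. As $\mu^p$ and $\zeta_p$ belong to $\wtil{K}_n$, we have $R_n\mu=\mu$ or $R_n\mu=0$. By transitivity, every $R_n$ preserves integrality. Hence the $R_n$ extend continuously to the completion, commute with the $g_m$, and converge pointwise to the identity.

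For fixed $n$, the element $g_m$ acts trivially on $\wtil{K}_n$ when $m$ is large. Therefore $R_nb=\lim_mp^{-m}(g_m-1)R_nx=0$, and $b=\lim_nR_nb=0$.
\end{proof}

\section{The main theorem}\label{sec:main}
We keep the notation of \S~\ref{sec:bri}. The $\Q_p$-subspaces $S\subset\End_{\Q_p}V$ with $\Theta_0,\dots,\Theta_d\in S\otimes_{\Q_p}\C_p$ are closed under intersection, so there is a smallest one.

\begin{thm}[{\cite[Theorem~11]{Sen3}, \cite[Theorem~3.1]{Ohk1}}]\label{thm:main}
Let $(V,\rho)$ be a $p$-adic representation of $G_K$, and let $S$ be the smallest $\Q_p$-subspace of $\End_{\Q_p}V$ with $\Theta_0,\dots,\Theta_d\in S\otimes_{\Q_p}\C_p$. Then $S=\Lie\rho(I_K)$.
\end{thm}

By (B3), we may replace $K$ by $K^{\ur}$. So we assume that $k_K$ is separably closed, and we put $G=\rho(G_K)=\rho(I_K)$ and $\mathfrak{g}=\Lie G$. We begin with the inclusion $S\subset\mathfrak{g}$.

\begin{prop}\label{prop:upper}
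For every $p$-adic representation $(V,\rho)$ of $G_K$, the operators $\Theta_0,\dots,\Theta_d$ lie in $\mathfrak{g}\otimes_{\Q_p}\C_p$.
\end{prop}
\begin{proof}
Use the notation of (B1). Let $f$ be a linear form on $\M_h(\Q_p)$ vanishing on $\mathfrak{g}$, extended $\C_p$-linearly. We have to show that $f(\Theta_j)=0$.

Since $G$ is a closed subgroup, $GL_h(\Q_p)/G$ is an analytic manifold whose tangent space at the origin is $\M_h(\Q_p)/\mathfrak{g}$. Pull back an analytic function near the origin with differential $f$. We obtain a power series $\Phi(X)$ over $\Q_p$ in the entries of $X-1$, convergent on $\mathcal{B}=1+p^r\M_h(\oo_{\C_p})$ for some $r\ge 1$, such that
\[
d\Phi_1=f,\qquad\Phi(XU)=\Phi(X)\quad(X\in\mathcal{B},\ U\in G\cap\mathcal{B}).
\]
The second identity holds at first for $X\in 1+p^r\M_h(\Z_p)$. It extends to $\mathcal{B}$, because a convergent power series vanishing at all these points is zero.

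Take $N\in GL_h(\overline{K})$ with $X:=N^{-1}M\in\mathcal{B}$. Choose a finite extension $K'/K$ containing the entries of $N$ and satisfying $\rho(G_{K'})\subset\mathcal{B}$. The image of $G_{K'}$ in $\Gamma_K$ is open, so $\gamma_j(s)$ lifts to $G_{K'}$ for all small $s$. For any such lift $g$, (B1) gives
\[
g(\Phi(X))=\Phi\bigl(X\exp(-s\Theta_j)\rho(g)\bigr)=\Phi\bigl(X\exp(-s\Theta_j)\bigr).
\]
The case $s=0$ and (Ax) show that $\Phi(X)$ lies in the completion of $K'K_{\infty}$. Taking $s=p^m$ with $m\to\infty$ and applying Lemma~\ref{lem:Tate}, we get $d\Phi_X(X\Theta_j)=0$. Finally, let $N$ tend to $M$. Then $X$ tends to $1$, and we obtain $f(\Theta_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $S\subset\mathfrak{g}$ by Proposition~\ref{prop:upper}. For $g\in G_K$, conjugation by $g$ carries $S\otimes\C_p$ onto $\rho(g)S\rho(g)^{-1}\otimes\C_p$. By (B2), the latter space contains all the $\Theta_j$. By minimality, $S$ is stable under $\Ad(G)$. In particular, it is an ideal of $\mathfrak{g}$.

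Suppose that $S\ne\mathfrak{g}$. Then $\mathfrak{g}/S$ has a finite dimensional representation $\tau\neq 0$: take the adjoint representation if $\mathfrak{g}/S$ is not abelian, and a nonzero linear form otherwise. View $\tau$ as a representation of $\mathfrak{g}$, integrate it to an open normal subgroup $G'$ of $G$, and induce the result to a representation $\pi:G\to GL(W)$. The differential $d\pi$ is the direct sum of the $\tau\circ\Ad(u)^{-1}$, where $u$ runs over representatives of $G/G'$. Hence
\[
d\pi\ne 0,\qquad d\pi(S)=0.
\]

Regard $W$ as a representation of $G_K$ through $\pi\circ\rho$, with operators $\Theta_j^W$. The Lie algebra of the image of $G_K$ in $GL(V\oplus W)$ is the graph of $d\pi$. By (B3) and Proposition~\ref{prop:upper} applied to $V\oplus W$, we get
\[
\Theta_j^W=(d\pi\otimes 1)(\Theta_j)=0\qquad(0\le j\le d).
\]
So (B1) for $W$ gives an invertible matrix $M_W$ with $g(M_W)=M_W\,\pi(\rho(g))$ for all lifts $g$ of the $\gamma_j(s)$ with $s$ small. The elements $g$ satisfying this identity form a subgroup of $G_K$, which is therefore open. By Proposition~\ref{prop:finite}, $\pi(G)$ is finite. This contradicts $d\pi\ne 0$, and so $S=\mathfrak{g}$.
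\end{proof}

\end{document}
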